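\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}

\begin{document}

\title[Trivial extensions of almost gentle algebras]
{A short proof of the Green--Schroll theorem on trivial extensions of
almost gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Green
and Schroll which identifies the trivial extension of an almost gentle algebra
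with an explicit Brauer configuration algebra. The natural map onto the
trivial extension sends each path to zero or to a basis element, and we read
the relations off its fibres. No dimension count and no structure theory of
Brauer configuration algebras is needed. As consequences we recover the
converse for admissible cuts and the hypergraph criterion for two trivial
extensions to be isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we simplify the proof of the main theorem of Green and Schroll
\cite[Theorem 4.3]{GS} on almost gentle algebras, that is, on special
multiserial algebras with quadratic monomial relations. Given such an algebra
$A=KQ/I$, they close each maximal path to a cycle with a new arrow, and use
these cycles to define an algebra $A^*=KQ^*/I^*$. Their theorem says that
$A^*$ is isomorphic to the trivial extension $T(A)$. In particular, $T(A)$ is
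symmetric special multiserial and is a Brauer configuration algebra.

The model for this result is the gentle case. There $T(A)$ is special biserial
\cite{PS,R,Schr}, and its Brauer graph was found in \cite{S}. For an arbitrary
bound quiver algebra, the quiver of $T(A)$ is determined in \cite{FP} and its
relations in the appendix of \cite{FSTTV}. For monomial algebras, relations
are given by Schr\"oer \cite{Schr}, in terms of the repetitive algebra, and by
Gatica, Hern\'andez and Platzeck \cite{GHP}. Liu and Xing \cite{LX} extend the
theorem of Green and Schroll to monomial algebras by means of fractional
Brauer configurations. Recently Chen and Xing \cite{CX} used the theorem to
show that, over an algebraically closed field, $A$ is almost gentle whenever
$T(A)$ is special multiserial.

The proof in \cite{GS} finds generators of $T(A)$ in order to obtain a
surjection $\varphi\colon KQ^*\to T(A)$. It then verifies three types of
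relations, the last in four cases. Finally it proves injectivity of the
induced map by computing the dimensions of $A$ and of $A^*$, which uses the
theorem from \cite{GS3} that $A^*$ is symmetric.

We replace all of these steps by one calculation. If a path contains a new
arrow, then $\varphi$ sends it to the dual of the path which completes it to
one of the cycles, and to zero if there is no such path. So the preimages of a
dual basis element $p^\vee$ are the ways of extending $p$ to a maximal path.
Existence of an extension gives surjectivity. Uniqueness for non-trivial $p$
shows that the only paths to be identified are the full cycles at a common
vertex. Hence the kernel is $I^*$.

The ingredients of this calculation are not new. The map $\varphi$ is the one
used in \cite{GS} and goes back to \cite{FP}. The non-zero case of formula
\eqref{eq:key} below is \cite[Lemma 4.1(4)]{GS}. Describing relations through
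paths which complete a cycle, or \emph{supplements}, is the method of
\cite{FP,GHP,FSTTV}, and the relations of \cite{Schr} have the same shape.
Our contribution is the direct argument with fibres, which uses no result from
these papers.

In Sections 2 and 3 we set up the two algebras and prove one elementary lemma
about each. In Section 4 we prove the theorem. The remaining sections contain
consequences: Section 5 treats admissible cuts, and Section 6 the hypergraph
of an almost gentle algebra.

\section{Almost gentle algebras}

In this section we fix notation and record the one property of almost gentle
algebras that we need.

Let $K$ be any field. Quivers are finite, paths are composed from left to
right, and a path $p$ runs from $s(p)$ to $t(p)$. The trivial path at $v$ is
$e_v$. As in \cite{GS}, quivers are connected. We also assume that they have
at least one arrow. This excludes only $A=K$, for which both $T(A)$ and the
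algebra $A^*$ constructed below are $K[x]/(x^2)$.

\begin{definition}[\cite{GS}]
A finite dimensional algebra $A=KQ/I$ is \emph{almost gentle} if
\begin{itemize}
\item[(S0)] $I$ is generated by paths of length two;
\item[(S1)] each arrow $a$ admits at most one arrow $b$ with $ab\notin I$, and
at most one arrow $c$ with $ca\notin I$.
\end{itemize}
It is \emph{special multiserial} if $I$ is admissible and (S1) holds. Both
terms are also applied to Morita equivalent algebras.
\end{definition}

Let $A=KQ/I$ satisfy (S0) and (S1). The set $\cB$ of paths not in $I$ is a
basis of $A$, and it is closed under taking subpaths. Let $\cM$ be the set of
\emph{maximal paths}, those elements of $\cB$ which are not proper subpaths of
other elements of $\cB$. They have positive length.

\begin{lemma}\label{lem:extend}
For every $p\in\cB$ there are paths $u,w$ with $upw\in\cM$. If $p$ is
non-trivial, then $u$ and $w$ are unique.
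\end{lemma}

\begin{proof}
Existence holds because $\cB$ is finite. By (S0), a path in $\cB$ with last
arrow $a$ can be continued by an arrow $b$ exactly when $ab\notin I$, and by
(S1) there is at most one such $b$. Thus $w$ is obtained from the last arrow
of $p$ by taking the only available step until none is left. In the same way
$u$ is determined by the first arrow of $p$.
\end{proof}

In particular, each arrow of $Q$ occurs in exactly one maximal path, and
occurs there only once.

\section{The algebra defined by the maximal paths}

In this section we recall the algebra $A^*$. It is an algebra defined by
cycles in the sense of \cite{GS3}, with all multiplicities equal to one.

A \emph{system of cycles} in a quiver $R$ is a set $\cS$ of cycles of length
at least two with the following properties: it is closed under cyclic
permutation, no cycle in $\cS$ repeats an arrow, and every arrow of $R$ lies
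on exactly one cycle of $\cS$ up to cyclic permutation. We call a path $x$
\emph{special} if it is a subpath of a cycle in $\cS$ or, equivalently, if
$xp\in\cS$ for some path $p$. Let $\Lambda(\cS)$ be the quotient of $KR$ by
the ideal generated by the following relations.
\begin{itemize}
\item[] Type 1: $C-C'$, where $C,C'\in\cS$ start at the same vertex.
\item[] Type 2: $Ca$, where $C\in\cS$ has first arrow $a$.
\item[] Type 3: the paths of length two which are not special.
\end{itemize}

\begin{lemma}\label{lem:special}
A path is non-special if and only if it has a subpath of Type 2 or Type 3.
\end{lemma}

\begin{proof}
Subpaths of special paths are special and repeat no arrow, so they are of
neither type. Conversely, suppose that $x$ has no subpath of either type.
Trivial paths are special, so let $a$ be the first arrow of $x$ and let
$C\in\cS$ be the cycle starting with $a$. Having no subpath of Type 3, the
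path $x$ winds around $C$. Since it does not begin with $Ca$, it is an initial
subpath of $C$.
\end{proof}

Now let $A=KQ/I$ be almost gentle. Form $Q^*$ by adding to $Q$ a \emph{new
arrow} $a_m\colon t(m)\to s(m)$ for each $m\in\cM$. By Lemma
\ref{lem:extend}, the cyclic permutations of the cycles $ma_m$ form a system
of cycles $\cS$ in $Q^*$. We set
\[
A^*=KQ^*/I^*=\Lambda(\cS).
\]

\begin{remark}\label{rem:bca}
The algebras $\Lambda(\cS)$ are the Brauer configuration algebras with
multiplicity one, as one sees from the definition in \cite{GS1}. A Brauer
configuration consists of vertices, multisets of vertices called polygons, and
a cyclic ordering of the occurrences of each vertex in the polygons. With
multiplicity one, a vertex is called truncated if it occurs only once. Every
polygon must have at least two elements, one of them non-truncated. The quiver
has the polygons as vertices, the cyclic ordering at each non-truncated vertex
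gives a cycle of arrows, and the algebra is defined to be $\Lambda(\cS)$ for
the resulting system $\cS$.

Conversely, a system $\cS$ in $R$ arises from the following configuration
$\Gamma(\cS)$. Its vertices are the cycles of $\cS$ up to cyclic permutation.
For each vertex $v$ of $R$ there is a polygon, which contains each cycle as
often as that cycle passes through $v$. The occurrences of a cycle are ordered
by going around it. Finally, a truncated vertex is added to each polygon with
only one element.
\end{remark}

\section{The trivial extension}

Let $A=KQ/I$ be almost gentle. The dual $D(A)=\Hom_K(A,K)$ is a bimodule by
$(wfu)(q)=f(uqw)$, and the \emph{trivial extension} $T(A)=A\oplus D(A)$ is the
algebra in which $A$ is a subalgebra and $D(A)$ is an ideal of square zero
with this bimodule structure. It has the basis $\cB\cup\cB^\vee$, where
$\cB^\vee=\{p^\vee\mid p\in\cB\}$ is dual to $\cB$. Since
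$m^\vee=e_{t(m)}m^\vee e_{s(m)}$, there is an algebra homomorphism
\[
\varphi\colon KQ^*\longrightarrow T(A)
\]
which sends each vertex and arrow of $Q$ to itself and sends $a_m$ to
$m^\vee$. The following is \cite[Theorem 4.3]{GS}.

\begin{theorem}\label{thm:main}
The map $\varphi$ is surjective with kernel $I^*$. Hence $A^*\cong T(A)$.
\end{theorem}

\begin{proof}
We evaluate $\varphi$ on a path $x$ of $Q^*$.

If $x$ has no new arrow, then it is special exactly when it is a subpath of a
maximal path, that is, when $x\in\cB$. In that case $\varphi(x)=x$, and
otherwise $\varphi(x)=0$. If $x$ has at least two new arrows, then it is not
special, and $\varphi(x)=0$ because $D(A)$ is an ideal of square zero.

Let $x=wa_mu$ with $u,w$ paths in $Q$. Then $\varphi(x)=wm^\vee u$ is the
functional $q\mapsto m^\vee(uqw)$. On $q\in\cB$ it takes the value $1$ if
$uqw=m$, and $0$ otherwise. Therefore
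\begin{equation}\label{eq:key}
\varphi(wa_mu)=
\begin{cases}
p^\vee&\text{if $m=upw$ for some (necessarily unique) path $p$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Since $ma_m$ is the only cycle in $\cS$ ending with $a_m$, the equation
$m=upw$ is equivalent to $xp\in\cS$. So the first case occurs exactly when $x$
is special.

Thus $\varphi$ sends the non-special paths to zero and the special paths into
the basis $\cB\cup\cB^\vee$. The only path sent to $p\in\cB$ is $p$ itself. By
\eqref{eq:key}, the paths sent to $p^\vee$ correspond to the pairs $(u,w)$
with $upw\in\cM$. By Lemma \ref{lem:extend} there is such a pair, so $\varphi$
is surjective. By the same lemma there is only one, unless $p=e_v$, and the
paths sent to $e_v^\vee$ are the cycles of $\cS$ starting at $v$.

A linear combination of paths lies in $\ker\varphi$ exactly when its
coefficients sum to zero over the fibre of each basis element. Hence the ideal
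$\ker\varphi$ is spanned by the non-special paths and the relations of Type 1.
By Lemma \ref{lem:special}, these elements lie in $I^*$ and include all its
generators. So $\ker\varphi=I^*$.
\end{proof}

\begin{corollary}\label{cor:main}
The trivial extension of an almost gentle algebra $A=KQ/I$ is symmetric
special multiserial, and is the Brauer configuration algebra of $\Gamma(\cS)$
with multiplicity one.
\end{corollary}

\begin{proof}
The ideal $I^*$ is admissible by Lemma \ref{lem:special}, and the relations of
Type 3 give (S1). Like every trivial extension, $T(A)$ has the non-degenerate
symmetric associative form $\langle a+f,b+g\rangle=f(b)+g(a)$. The last
assertion follows from Remark \ref{rem:bca}.
\end{proof}

If $B$ is merely Morita equivalent to $A$, write $A\cong eBe$ with $e$ an
idempotent such that $BeB=B$. Then $eT(B)e\cong T(A)$ and $T(B)eT(B)=T(B)$.
So the symmetric algebra $T(B)$ is Morita equivalent to $A^*$.

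\section{Admissible cuts}

In this section we deduce the converse \cite[Theorems 5.3 and 5.4]{GS}. Let
$\cS$ be a system of cycles in a quiver $R$. An \emph{admissible cut} is a set
$\Delta$ of arrows containing exactly one arrow of each cycle in $\cS$. Its
\emph{cut algebra} is $\Lambda(\cS)/\langle\Delta\rangle$.

\begin{theorem}\label{thm:cut}
Every cut algebra $A$ of $\Lambda(\cS)$ is almost gentle and satisfies
$T(A)\cong\Lambda(\cS)$. Every almost gentle algebra $A=KQ/I$ is a cut algebra
of $A^*$.
\end{theorem}

\begin{proof}
Let $Q$ be obtained from $R$ by deleting $\Delta$. Setting the arrows of
$\Delta$ equal to zero kills all relations of Types 1 and 2. So $A=KQ/I$,
where $I$ is generated by the relations of Type 3 lying in $Q$, and (S0) and
(S1) hold. Write the cycles of $\cS$, up to cyclic permutation, as $md$ with
$d\in\Delta$. A path of $Q$ lies outside $I$ exactly when it follows one of
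these cycles, that is, when it is a subpath of one of the paths $m$. Hence $A$
is finite dimensional, and these paths, being non-trivial and without common
arrows, are its maximal paths. Thus $A^*=\Lambda(\cS)$, and Theorem
\ref{thm:main} applies.

For the second statement, cut $A^*$ at the new arrows. By Lemma
\ref{lem:extend}, the relations of Type 3 lying in $Q$ are the paths of length
two in $I$, so the cut algebra is $A$.
\end{proof}

\begin{corollary}
Every Brauer configuration algebra with multiplicity one is the trivial
extension of an almost gentle algebra. Every almost gentle algebra $KQ/I$ is a
cut algebra of exactly one Brauer configuration algebra with multiplicity one,
up to isomorphism.
\end{corollary}

\begin{proof}
Admissible cuts exist, since cycles which are not cyclic permutations of each
other share no arrow. Now apply Remark \ref{rem:bca} and Theorem
\ref{thm:cut}.
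\end{proof}

\section{The oriented hypergraph}

The \emph{oriented hypergraph} of an almost gentle algebra $A=KQ/I$ is the
configuration $\Gamma(\cS)$ of $A^*$, with its polygons viewed as hyperedges.
Up to isomorphism it amounts to the vertex set of $Q$ together with the list
of cyclic sequences of vertices visited by the cycles $ma_m$. We end with the
criterion stated in \cite[Theorem 7.4]{GS}.

\begin{theorem}
Two almost gentle algebras, given by quiver and relations, have isomorphic
trivial extensions if and only if their oriented hypergraphs are isomorphic.
\end{theorem}

\begin{proof}
The hypergraph determines $A^*$, and hence $T=T(A)$. We show that, conversely,
the algebra $T$ determines the cycles.

Let $J=\rad T=\rad A\oplus D(A)$. The socle of $T$ is the orthogonal of $J$
for the form in Corollary \ref{cor:main}, so it is spanned by the $e_v^\vee$.
By the proof of Theorem \ref{thm:main}, the special paths not in $\cS$ form a
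basis of $T/\soc T$. Let $E$ be the set of arrows on cycles in $\cS$ of length
at least three, and for $a\in E$ let $\sigma(a)$ be the next arrow on its
cycle. Then $V=J/J^2$ has the arrows of $Q^*$ as a basis, with dual basis
$\{\delta_a\}$, and $W=J^2/(J^3+\soc T)$ has the basis
$\{a\sigma(a)\mid a\in E\}$.

Composing the multiplication $V\times V\to W$ with the functionals on $W$
gives a space of bilinear forms on $V$ with basis
$\{\delta_a\otimes\delta_{\sigma(a)}\mid a\in E\}$. Since $\sigma$ is
injective, a combination of these with $r$ non-zero coefficients has rank $r$.
The forms of rank one therefore single out the pairs of lines
$(K\delta_a,K\delta_{\sigma(a)})$ for $a\in E$. The vertices are the primitive
idempotents of $T/J$, and $(s(a),t(a))$ is the only pair $(v,v')$ with
$\delta_a(e_vVe_{v'})\ne0$. So $T$ determines the cycles of length at least
three and the vertices they visit.

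The arrows outside $E$ make up the cycles of length two. The number of them
from $v$ to $v'$ is $\dim_K e_vVe_{v'}$ minus the number of arrows in $E$ from
$v$ to $v'$. This determines the number of cycles of length two with vertex
sequence $(v,v')$.
\end{proof}

\end{document}
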